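\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\gK}{(\mathfrak{g},K)}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\dom}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cohomology of Fuchsian groups by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerbelli-Gauthier and Venkatesh computed the first cohomology of a Fuchsian group with coefficients in the distribution vectors of an irreducible representation, and deduced the Radchenko--Viazovska interpolation theorem. We give a short proof of their result, in which weighted $L^2$ inequalities for first order operators take the place of spectral theory.
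\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\mS$ for the even Schwartz functions on $\R$, with Fourier transform $\hat\phi(\xi)=\int\phi(t)e^{-2\pi i t\xi}\,dt$, and $\fs$ for the rapidly decreasing sequences indexed by $n\geq 0$. The interpolation formula of Radchenko and Viazovska \cite{RV} has the following abstract form.

\begin{theorem}\label{interpolation}
The map $\Psi:\phi\mapsto(\phi(\sqrt n),\hat\phi(\sqrt n))_{n\geq0}$ is an isomorphism from $\mS$ onto the hyperplane $\sum_{n\in\Z}x_{n^2}=\sum_{n\in\Z}y_{n^2}$ in $\fs\oplus\fs$.
\end{theorem}

Gerbelli-Gauthier and Venkatesh recognized here the vanishing of a cohomology group, and obtained it from a general result \cite[Theorem 1.2]{GV}:

\begin{theorem}\label{mainthm}
Suppose that $\Gamma$ is a lattice in a connected finite cover $G$ of $\SL_2(\R)$, and that $W$ is an irreducible $\gK$-module of infinite dimension. Then $H^1(\Gamma,W^*_{-\infty})$ has finite dimension, equal to the multiplicity of $W^{cl}$ in the cusp forms on $\Gamma\dom G$.
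\end{theorem}

The complementary module $W^{cl}$ and the distribution globalization $W^*_{-\infty}$ are recalled in \S\ref{modules} and \S\ref{globalizations}. The cohomology is that of an abstract group acting on an abstract vector space. Our purpose is to give a simpler proof of Theorem \ref{mainthm}, for all $G$, $\Gamma$ and $W$.

There are two proofs in \cite{GV}. The first quotes surjectivity and acyclicity theorems of Bunke and Olbrich \cite{BO}, who had treated the spherical principal series, and descends from principal series to their subquotients case by case. The second uses the Casselman--Wallach theorem to pass to extensions of $\gK$-modules. It then inverts the Casimir operator through the spectral decomposition of $L^2(\Gamma\dom G)$, which calls for the continuation of Eisenstein series, the Maass--Selberg relations and bounds for the scattering matrix. We shall need none of these results.

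For modules with a highest or lowest weight, Theorem \ref{mainthm} is a close relative of the Eichler cohomology theorem of Knopp and Mawi \cite{Kn,KM}. Neururer \cite{Ne} reproved that theorem, apart from weight one, by applying spectral theory to a first order Maass operator. His paper, \cite{BO} and \cite{GV} are the nearest antecedents of ours.

\subsection{From Theorem \ref{mainthm} to Theorem \ref{interpolation}}
The double cover of $\SL_2(\R)$ acts on $\mS$. The two families of functionals in $\Psi$ span, topologically, the fixed vectors in $\mS^*$ of two unipotent elements, and these elements freely generate a lattice $\Gamma$. The vanishing of $H^1(\Gamma,\mS^*)$ then makes the transpose of $\Psi$ surjective, and $H^0(\Gamma,\mS^*)$ is its kernel. This deduction belongs to \cite{GV}; we include it in \S\ref{interp}.

\subsection{The proof of Theorem \ref{mainthm}}
The module $W$ is generated by one weight vector $w$, subject to one relation $Dw=0$. Here $D$ is the lowering operator, the raising operator, or a shift of the Casimir element. Viewing $D$ as a differential operator on $G$, we obtain an exact sequence
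\[
0\longrightarrow W^*_{-\infty}\longrightarrow\mA\stackrel{D}{\longrightarrow}\mB\longrightarrow0,
\]
where $\mA$ and $\mB$ consist of functions of moderate growth. Resolving by such functions is the method of \cite{BO}. Using the actual relation of $W$, as is done algebraically in \cite[Proposition 2.2]{GV}, removes any need for subquotients. An averaging argument identifies $H^1$ with the cokernel of $D$ on $\Gamma$-invariants, and this turns out to be the space of cusp forms killed by the adjoint $D^*$. Those are the generators of copies of $W^{cl}$.

The simplification comes from measuring growth in $L^2$ with a weight $h^{-N}$, where $h$ is a height function, and taking $N$ large. To solve $DF=f$ in such a space one needs a lower bound for $h^ND^*h^{-N}$. Integration by parts shows that the raising and lowering operators, conjugated by $h^N$, are bounded below by $\sqrt N$, both on $G$ and high in the cusps of $\Gamma\dom G$. This overwhelms the Casimir eigenvalue, so its position relative to the continuous spectrum is irrelevant. One more integration by parts identifies the kernel of $D$.

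We take for granted the Sobolev and Rellich lemmas, interior regularity for elliptic operators in the plane, and the textbook facts on lattices, cusp forms and $\gK$-modules stated in \S\ref{prelim}.

\subsection{Questions}
The inequality on $G$ uses only that the Laplacian of $\log h$ has a positive lower bound. Such weights also exist in a funnel, so it is natural to ask what the method gives for the groups of infinite covolume mentioned in \cite[\S1.3]{GV}. We do not know what should replace the factorization of the Casimir element in higher rank.

\section{Covers of $\SL_2(\R)$ and their lattices}\label{prelim}

We keep the conventions of \cite{GV} for the Lie algebra. Let $K\subset G$ be the preimage of $\mathrm{SO}_2(\R)$, so that $G/K$ is the upper half-plane $\BH$. Let $\fU$ be the complexified enveloping algebra of $\fg$. On functions, $\fU$ acts by right differentiation and $\Gamma$ by left translation.

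\subsection{Lie algebra}
In terms of the usual basis $H,X,Y$ of $\fg$, put $\kappa=i(X-Y)$, $2p=H-i(X+Y)$ and $2m=H+i(X+Y)$. Then $[p,m]=\kappa$, and the Casimir element is
\begin{equation}\label{casimir}
\Cas=\tfrac12\kappa^2+\kappa+2mp=\tfrac12\kappa^2-\kappa+2pm .
\end{equation}
A vector has \emph{weight} $\nu$ if $\kappa$ multiplies it by $\nu$. The operator $p$ raises weights by $2$, and $m$ lowers them by $2$. Complex conjugation of functions interchanges $p$ and $m$ and negates weights. The formal adjoints for Haar measure are therefore $p^*=-m$, $m^*=-p$ and $\Cas^*=\Cas$.

Put $n_x=\exp(xX)$ and $a_y=\exp(\frac12\log y\cdot H)$. Restriction to the elements $n_xa_y$ identifies functions of weight $\nu$ on $G$ with functions of $x+iy\in\BH$. In these coordinates
\begin{equation}\label{coords}
\begin{gathered}
p=y\partial_y-iy\partial_x+\tfrac\nu2,\qquad m=y\partial_y+iy\partial_x-\tfrac\nu2,\\
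\Cas=2y^2(\partial_x^2+\partial_y^2)+2i\nu y\partial_x .
\end{gathered}
\end{equation}
All three operators are elliptic.

\subsection{Lattices and cusp forms}\label{lattices}
Let $|g|=2\cosh d(i,gi)$, the sum of the squares of the entries of the image of $g$ in $\SL_2(\R)$. We have $|g^{-1}|=|g|$ and $|gg'|\leq|g||g'|$. Every derivative of $|g|$ is a quadratic form in the entries, so
\begin{equation}\label{derivs}
Z(|g|^s)\ll_{Z,s}|g|^s\qquad(Z\in\fU,\ s\in\R).
\end{equation}
The set $|g|\leq t$ has volume $O(t)$, and hence contains $O(t)$ elements of $\Gamma$. In particular $\int_G|g|^{-2}dg$ and $\sum_\Gamma|\gamma|^{-2}$ converge.

Conjugating $\Gamma$ does not affect Theorem \ref{mainthm}, so we assume that $i$ is not an elliptic point. The Dirichlet domain centered at $i$ has finitely many sides \cite[\S4.1]{Ka}. Thus it is $\{z: d(z,i)\leq d(z,si)\text{ for all }s\in\Sigma\}$ for a finite set $\Sigma\subset\Gamma$, which we take to contain $\Gamma\cap K$. If $\gamma\in\Gamma$ is not in $K$, the point $\gamma^{-1}i$ lies outside this domain, which means that
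\begin{equation}\label{descent}
|\gamma s|<|\gamma|\quad\text{for some }s\in\Sigma.
\end{equation}

Outside a compact set, $\Gamma\dom G$ is a disjoint union of finitely many cusps, possibly none \cite[\S4.2]{Ka}. Each is finitely covered by a set
\[
\{g_0n_xa_yk:\ x\in\R/2\pi\Z,\ y>y_0,\ k\in K\},
\]
with $g_0\in G$ and $y_0>1$, on which Haar measure is proportional to $y^{-2}dx\,dy\,dk$. Fix a smooth function $h\geq1$ of weight $0$ on $\Gamma\dom G$ that equals $y$ in each cusp. The distance in $\Gamma\dom\BH$ from a base point is $\log h+O(1)$, so $h(g)\asymp\min_\gamma|\gamma g|$.

A \emph{cusp form} is a smooth, $K$-finite, $\Cas$-finite function on $\Gamma\dom G$, bounded by a power of $|g|$, whose average over $x$ vanishes in each cusp. We use three standard facts; see \cite{Bo}, and \cite{Ro} for nonintegral weights. Cusp forms and their derivatives are $O(h^{-N})$ for every $N$. Those of given weight and Casimir eigenvalue form a finite-dimensional space. The space of all cusp forms is a direct sum of irreducible unitary $\gK$-modules.

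\subsection{Moderate functions}
On $G$ itself we set $h(g)=|g|$. On either $G$ or $\Gamma\dom G$, write $\|\cdot\|$ for the $L^2$ norm and
\[
\|f\|_N=\|h^Nf\| .
\]
Call $f$ \emph{moderate} if $\|f\|_{-N}<\infty$ for some $N$. For $\Gamma$-invariant functions the two meanings agree. Indeed, if $g$ has least norm in $\Gamma g$ and $N\geq1$, then
\[
|g|^{-2N}\leq\sum_\gamma|\gamma g|^{-2N}\leq|g|^{2-2N}\sum_\gamma|\gamma g|^{-2}\ll|g|^{4-2N},
\]
and one unfolds the integral over $G$.

An eigenfunction $F$ of $\Cas$ on $G$ of fixed weight is real analytic. The interior elliptic estimate, applied to its left translates, gives
$|ZF(g)|^2\ll\int_{|u|\leq3}|F(gu)|^2du$
for each $Z\in\fU$, uniformly in $g$. Since $|gu|\asymp|g|$ here, it follows that
\begin{equation}\label{interior}
\|ZF\|_{-N}\ll_Z\|F\|_{-N},\qquad |F(g)|\ll|g|^N\|F\|_{-N}.
\end{equation}

\subsection{$\gK$-modules}\label{modules}
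Let $W$ be as in Theorem \ref{mainthm}, with Casimir eigenvalue $\lambda$. Its weights have multiplicity one and form a progression of step $2$, infinite in one or both directions \cite{HT}. Let $\zeta$ be the extreme weight if there is one, and any weight otherwise. Fix $0\neq w\in W$ of weight $\zeta$. The table defines an element $D\in\fU$ that kills $w$ and carries weight $\zeta$ to weight $\eta$. It also recalls the irreducible module $W^{cl}$, which may be finite-dimensional.
\[
\begin{array}{l|c|c|c|l}
W & D & \eta & D^* & W^{cl}\\ \hline
\text{lowest weight }\zeta & m & \zeta-2 & -p & \text{highest weight }\zeta-2\\
\text{highest weight }\zeta & p & \zeta+2 & -m & \text{lowest weight }\zeta+2\\
\text{doubly infinite} & \Cas-\lambda & \zeta & \Cas-\bar\lambda & W
\end{array}
\]
By \eqref{casimir}, in every case $\Cas$ acts by $\lambda$ on vectors of weight $\zeta$ killed by $D$, and by $\bar\lambda$ on vectors of weight $\eta$ killed by $D^*$. So the space
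\[
\Cusp_W=\{\text{cusp forms $\phi$ of weight $\eta$ with }D^*\phi=0\}
\]
has finite dimension.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[(a)] If a vector $v$ in a $\fg$-module $V$ has weight $\zeta$ and $Dv=0$, then some homomorphism $W\to V$ sends $w$ to $v$.
\item[(b)] The multiplicity of $W^{cl}$ in the cusp forms is $\dim\Cusp_W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The module $\fU/(\fU(\kappa-\zeta)+\fU D)$ maps onto $W$. By the Poincar\'e--Birkhoff--Witt theorem and \eqref{casimir}, it is spanned by the powers of $p$, by the powers of $m$, or by both, in the three respective cases. These have distinct weights, all of which occur in $W$. So the map is an isomorphism.

(b) Let $V$ be an irreducible summand of the cusp forms. Its weight spaces have dimension at most one, so it suffices to see that $D^*$ kills a nonzero vector of weight $\eta$ in $V$ exactly when $V\simeq W^{cl}$. In the first two cases this is the definition of $W^{cl}$. In the third, $\Cas$ has a real eigenvalue on $V$, so $D^*$ and $D$ have the same kernel, and (a) applies.
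\end{proof}

\subsection{Globalizations}\label{globalizations}
By definition, $W^*_{-\infty}$ is the continuous dual of the smooth globalization $W_\infty$. We use only the defining properties of the latter. It is a smooth Fr\'echet representation of $G$ whose $K$-finite vectors form the dense subspace $W$, and it has moderate growth. In particular, for each $\ell\in W^*_{-\infty}$ there are an $R\geq 0$ and a continuous seminorm $\sigma$ with
\begin{equation}\label{modgrowth}
|\ell(gv)|\leq|g|^R\sigma(v)\qquad(g\in G,\ v\in W_\infty).
\end{equation}

\section{Proof of Theorem \ref{mainthm}: a two-term resolution}

Consider the following $\Gamma$-modules of smooth functions on $G$:
\begin{align*}
\mA&=\{F\text{ of weight }\zeta:\ F\text{ and }DF\text{ are moderate}\},\\
\mB&=\{f\text{ of weight }\eta:\ f\text{ is moderate}\}.
\end{align*}
The main analytic statement will be proved in \S\ref{surjectivity}:

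\begin{prop}\label{solve}
We have $D\mA=\mB$. Moreover, $D(\mA^\Gamma)$ consists of those $f\in\mB^\Gamma$ that are orthogonal to $\Cusp_W$ on $\Gamma\dom G$.
\end{prop}

\subsection{The kernel of $D$}
The next lemma is a known consequence of the Casselman--Wallach theorem, which can be phrased as a polynomial comparison of norms on $K$-types \cite{BK}. We obtain the comparison directly. The point is that Bargmann's computation of invariant norms \cite{Ba} remains valid, up to a lower order error, for weighted $L^2$ norms.

\begin{lemma}\label{kernel}
Sending $\ell$ to the function $g\mapsto\ell(gw)$ identifies the $\Gamma$-module $W^*_{-\infty}$ with the kernel of $D:\mA\to\mB$.
\end{lemma}

\begin{proof}
The map is equivariant, and takes values in the kernel by \eqref{modgrowth}. The derivatives of $\ell(gw)$ at $g=1$ are the numbers $\ell(Zw)$, $Z\in\fU$. As $\fU w=W$ is dense in $W_\infty$, the map is injective.

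Now let $0\neq F\in\mA$ satisfy $DF=0$. Lemma \ref{algebra} gives a homomorphism $T:W\to C^\infty(G)$ with $Tw=F$. For comparison, take any nonzero $\ell_0\in W^*_{-\infty}$ and put $(T_0v)(g)=\ell_0(gv)$. Both maps are injective on $W$, by irreducibility. Fix $N$ so large that $\|F\|_{-N}$ is finite and that $\|T_0v\|_{-N}$ is a continuous seminorm on $W_\infty$; this is possible by \eqref{modgrowth}. By \eqref{interior}, $\|Tv\|_{-N}$ is finite for all $v\in W$.

Let $0\neq v\in W$ have weight $\nu$, and let $f$ be $Tv$ or $T_0v$. The function $f\cdot\overline{pf}\cdot|g|^{-2N}$ and its first derivatives are integrable, so its derivative along $p$ has integral zero. Expand this using \eqref{derivs} and the identity $mpf=(\frac\lambda2-\frac{\nu^2}4-\frac\nu2)f$. We find that $t=\|pf\|_{-N}/\|f\|_{-N}$ satisfies
\[
t^2=\tfrac14\nu^2+O(1+|\nu|+t),\qquad\text{hence}\qquad t=\tfrac12|\nu|+O(1),
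\]
with constants independent of $\nu$. The same holds with $m$ in place of $p$.

The main term is the same for $T$ and for $T_0$. So the ratios $r_\nu=\|Tv\|_{-N}/\|T_0v\|_{-N}$ satisfy $r_{\nu\pm2}/r_\nu=1+O(1/|\nu|)$ for large $|\nu|$, and consequently $r_\nu\ll(1+\nu^2)^M$ for some integer $M\geq0$. Functions of different weights are orthogonal, and therefore
\[
\|Tv\|_{-N}\ll\|T_0(1+\kappa^2)^Mv\|_{-N}\qquad\text{for all }v\in W.
\]
Thus $\|Tv\|_{-N}$ is continuous for the topology of $W_\infty$. By Sobolev's lemma, $|(Tv)(1)|$ is bounded by a fixed finite sum of terms $\|TZv\|_{-N}$ with $Z\in\fU$. Hence $v\mapsto(Tv)(1)$ extends to some $\ell\in W^*_{-\infty}$. The analytic functions $\ell(gw)$ and $F(g)$ have the same derivatives at $1$, so they are equal.
\end{proof}

\subsection{Averaging a cocycle}
We use a smooth version of Knopp's generalized Poincar\'e series \cite{Kn}. As in \cite{Kn} and \cite[\S4.1]{GV}, one first checks that cocycles grow polynomially.

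\begin{lemma}\label{average}
The map $H^1(\Gamma,W^*_{-\infty})\to H^1(\Gamma,\mA)$ is zero.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle, so that $c_\gamma=c_{\gamma s}-\gamma c_s$. Apply \eqref{descent} repeatedly, starting from $\gamma$, until an element of $\Gamma\cap K$ is reached. The elements visited are distinct and have norm at most $|\gamma|$, so there are $O(|\gamma|)$ of them. Thus $c_\gamma$ is a sum of $O(|\gamma|)$ terms $\pm\delta c_s$ with $|\delta|\leq|\gamma|$ and $s\in\Sigma$. Choosing $R$ and $\sigma$ so that \eqref{modgrowth} holds for the finitely many $c_s$, we get
\[
|c_\gamma(gv)|\ll|\gamma|^{R+1}|g|^R\sigma(v).
\]
Put $M=R+3$ and define
\[
\chi_\gamma(g)=\frac{|\gamma^{-1}g|^{-M}}{\sum_{\delta\in\Gamma}|\delta^{-1}g|^{-M}},\qquad F(g)=\sum_{\gamma\in\Gamma}\chi_\gamma(g)\,c_\gamma(gw).
\]
The numerator of $\chi_\gamma$ is at most $|\gamma|^{-M}|g|^M$. The denominator therefore converges, and it is at least $|g|^{-M}$. With \eqref{derivs} this gives
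\[
Z\chi_\gamma\ll_Z\chi_\gamma\leq|\gamma|^{-M}|g|^{2M}
\]
uniformly in $\gamma$. Since $\sum|\gamma|^{-2}<\infty$, the series for $F$ converges locally uniformly with all derivatives, and $ZF\ll_Z|g|^{2M+R}$. The $\chi_\gamma$ have weight $0$, so $F\in\mA$. Finally, $\sum\chi_\gamma=1$ and $\delta\chi_\gamma=\chi_{\delta\gamma}$. Regarding $c$ as valued in $\mA$, we obtain
\[
\delta F=\sum_\gamma\chi_{\delta\gamma}\,(c_{\delta\gamma}-c_\delta)=F-c_\delta .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{kernel} and Proposition \ref{solve}, the sequence $0\to W^*_{-\infty}\to\mA\to\mB\to0$ is exact. Its long exact sequence and Lemma \ref{average} give
\[
H^1(\Gamma,W^*_{-\infty})\simeq\mB^\Gamma/D(\mA^\Gamma).
\]
By Proposition \ref{solve}, orthogonal projection identifies the right side with $\Cusp_W$. Lemma \ref{algebra}(b) now yields Theorem \ref{mainthm}. \qed

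\section{Surjectivity of $D$ on moderate functions}\label{surjectivity}

We prove the two parts of Proposition \ref{solve} together. Let $\mX$ be $G$ or $\Gamma\dom G$, with its function $h$. A \emph{test function} is a smooth, compactly supported function on $\mX$.

\subsection{The weighted inequality}
For $\mX=G$, the following is an instance of the commutator method of Carleman and H\"ormander \cite{Ho}.

\begin{lemma}\label{estimate}
Let $N$ be sufficiently large, and let $u$ be a test function of weight $\eta$. If $\mX=\Gamma\dom G$, assume that $u$ is supported in $\{h>2N\}$. Then $\|D^*u\|_N\geq\|u\|_N$.
\end{lemma}

\begin{proof}
We show that for test functions of any fixed weight $\nu$, with the same condition on the support, and for large $N$,
\begin{equation}\label{firstorder}
\|pu\|_N\geq\sqrt N\,\|u\|_N .
\end{equation}
The same inequality for $m$ follows by complex conjugation. This proves the lemma when $D$ has order one. Otherwise $D^*=2mp+b$ on weight $\eta$, for a constant $b$, and two applications give $\|D^*u\|_N\geq(2N-|b|)\|u\|_N$.

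Put $v=h^Nu$, $\psi=\log h$ and $Q=h^Nph^{-N}=p-N(p\psi)$. Then \eqref{firstorder} reads $\|Qv\|\geq\sqrt N\|v\|$.

\emph{On $G$.} We have $Q^*=-m-N(m\psi)$, and therefore
\[
Q^*Q-QQ^*=\kappa+N(mp\psi+pm\psi)=\kappa+2N(\Delta\psi),
\]
where $\Delta=y^2(\partial_x^2+\partial_y^2)$. In terms of the distance $r$ from $i$ we have $\psi=\log(2\cosh r)$, so $\Delta\psi=\psi''+\psi'\coth r=1+\cosh^{-2}r\geq1$. It follows that $\|Qv\|^2\geq(\nu+2N)\|v\|^2$, which suffices once $N\geq|\nu|$.

\emph{On $\Gamma\dom G$.} For large $N$ the support of $v$ lies in the cusps, which can be treated one at a time. By \eqref{coords}, $Q$ preserves Fourier modes in $x$, so by Parseval's identity we may assume that $v=v_j(y)e^{ijx}$ with $j\in\Z$. Then $Q$ acts as $y\partial_y+jy+\frac\nu2-N$, and integration by parts gives
\[
\operatorname{Re}\int Qv_j\cdot\overline{v_j}\,\frac{dy}{y^2}=\int\Big(jy+\frac{\nu+1}2-N\Big)|v_j|^2\,\frac{dy}{y^2}.
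\]
Take $N\geq|\nu|+4$. For $y>2N$, the factor in parentheses is at least $N/2$ if $j\geq1$, and at most $-N/2$ if $j\leq0$. In both cases Cauchy--Schwarz gives $\|Qv\|\geq\frac N2\|v\|\geq\sqrt N\|v\|$.
\end{proof}

\subsection{The compact part}
An elliptic operator that is bounded below near infinity has closed range. This principle is familiar from the theory of weighted spaces (compare \cite{LM}), and we include its short proof. Let $P$ be the closure in $L^2(\mX)$ of the operator $h^ND^*h^{-N}$ on test functions of weight $\eta$. Its values have weight $\zeta$.

\begin{lemma}\label{closed}
For each sufficiently large $N$, we have $\|v\|\ll\|Pv\|$ for all $v$ in the domain of $P$ that are orthogonal to $\ker P$. If $\mX=G$ then $\ker P=0$, and if $\mX=\Gamma\dom G$ then $\ker P\subset h^N\Cusp_W$.
\end{lemma}

\begin{proof}
For $G$ this is Lemma \ref{estimate}. On $\Gamma\dom G$, choose a test function $\chi$ of weight $0$ equal to $1$ near $\{h\leq2N\}$, and a disc $\Omega\Subset\BH$ whose image in $\Gamma\dom\BH$ contains the support of $\chi$. Let $d$ be the order of $D$, and write $\|\cdot\|_{k,\Omega}$ for the $L^2$ Sobolev norm of order $k$ on $\Omega$. For test functions of weight $\eta$,
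\[
\|v\|\ll\|Pv\|+\|v\|_{d-1,\Omega},\qquad \|v\|_{d,\Omega}\ll\|Pv\|+\|v\| .
\]
The first inequality comes from Lemma \ref{estimate} applied to $h^{-N}(1-\chi)v$, since $[P,\chi]$ has order $d-1$ and is supported in the support of $\chi$. The second is the interior elliptic estimate. Both extend to the domain of $P$.

If the asserted bound fails, there are unit vectors $v_n\perp\ker P$ with $Pv_n\to0$. By the second inequality and Rellich's lemma, a subsequence converges for $\|\cdot\|_{d-1,\Omega}$. By the first, it converges in $L^2$. Since $P$ is closed, the limit is a unit vector lying in $\ker P$ and orthogonal to it, a contradiction.

Now let $h^N\phi\in\ker P$. Then $D^*\phi=0$, so $\phi$ is smooth, $\Cas\phi=\bar\lambda\phi$, and $\phi$ grows polynomially by \eqref{interior}. By \eqref{coords}, its average $\phi_0(y)$ over $x$ in a cusp satisfies $2y^2\phi_0''=\bar\lambda\phi_0$. Thus $\phi_0$ is a combination of $y^s$ and $y^{1-s}$, where $2s(s-1)=\bar\lambda$, or of $y^{1/2}$ and $y^{1/2}\log y$ if $s=\frac12$. But $\int^\infty y^{2N-2}|\phi_0|^2dy$ is finite. For $N\geq|s|+1$ this forces $\phi_0=0$, so $\phi\in\Cusp_W$.
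\end{proof}

\subsection{Proof of Proposition \ref{solve}}
Let $f$ be a smooth moderate function of weight $\eta$ on $\mX$, orthogonal to $\Cusp_W$ if $\mX=\Gamma\dom G$. Take $N$ so large that Lemma \ref{closed} applies and $h^{-N}f\in L^2(\mX)$. Then $h^{-N}f$ is orthogonal to $\ker P$, so
\[
Pv\longmapsto\ip{v}{h^{-N}f}
\]
is a well-defined bounded functional on the range of $P$. Represent it by an $L^2$ function of weight $\zeta$, and write that function as $h^{-N}F$. Taking $v=h^Nu$, we find $\ip{D^*u}{F}=\ip{u}{f}$ for all test functions $u$ of weight $\eta$. So $DF=f$ in the sense of distributions. The function $F$ is moderate by construction and smooth by ellipticity, and hence belongs to $\mA$, respectively $\mA^\Gamma$.

It remains to check that $\ip{DF}{\phi}=0$ for $F\in\mA^\Gamma$ and $\phi\in\Cusp_W$. Choose $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\beta_t=\beta(h/t)$. By \eqref{coords}, each derivative of $\beta_t$ is bounded uniformly in $t\geq1$. Since $\phi$ and its derivatives decay rapidly, we may let $t\to\infty$ in $\ip{DF}{\beta_t\phi}=\ip{F}{D^*(\beta_t\phi)}$. This gives $\ip{DF}{\phi}=\ip{F}{D^*\phi}=0$. \qed

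\section{From cohomology to interpolation}\label{interp}

Theorem \ref{mainthm} is now proved. We finish by deducing Theorem \ref{interpolation}, following \cite[\S1.1 and \S6]{GV}.

\subsection{The Weil representation and the lattice}
Let $G$ be the double cover. The Weil representation \cite{LV} makes $\mS$ the smooth globalization of the module $W$ of lowest weight $\frac12$, with $w=e^{-\pi t^2}$ and
\[
X=-i\pi t^2,\qquad Y=-\tfrac{i}{4\pi}\partial_t^2,\qquad H=t\partial_t+\tfrac12 .
\]
Thus $\gamma_1=\exp(2X)$ multiplies $\phi$ by $e^{-2\pi it^2}$, and $\gamma_2=\exp(2Y)$ multiplies $\hat\phi$ by $e^{2\pi i\xi^2}$. Their images freely generate $\Gamma(2)/\{\pm1\}$, so they freely generate a lattice $\Gamma\subset G$. By Poisson summation, $\Gamma$ fixes the functional $\mathcal Q(\phi)=\sum_{n\in\Z}\phi(n)$.

\begin{lemma}\label{dimensions}
We have $H^0(\Gamma,\mS^*)=\C\mathcal Q$ and $H^1(\Gamma,\mS^*)=0$.
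\end{lemma}

\begin{proof}
The function $\Theta(g)=\overline{\mathcal Q(gw)}$ on $\Gamma\dom G$ has weight $-\frac12$ and is killed by $p$. In coordinates it is $y^{1/4}\theta(x+iy)$, where $\theta(z)=\sum_{n\in\Z}e^{\pi in^2z}$. Classically, $\theta^4$ is a modular form of weight $2$ for $\Gamma(2)$ whose only zero is a simple zero at one cusp.

Let $j$ be $1$ or $3$, and let $\Phi$ be a function on $\Gamma\dom G$ of polynomial growth and weight $-j/2$, with $p\Phi=0$. Then $\Phi/\Theta^j$ is a holomorphic function on $\Gamma\dom\BH$. At a cusp with local parameter $q$ it is $O(y^R|q|^{-3/4})$ for some $R$, so its singularity there is removable. Hence it is constant.

For $j=1$, apply this to $\Phi(g)=\overline{\ell(gw)}$ with $\ell$ invariant; by Lemma \ref{kernel} we get $\ell\in\C\mathcal Q$. For $j=3$ we get $\Cusp_W=0$, because $\Theta^3$ is not cuspidal. Theorem \ref{mainthm} and Lemma \ref{algebra}(b) then give the vanishing of $H^1$.
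\end{proof}

\subsection{Proof of Theorem \ref{interpolation}}
The function $e^{-2\pi it^2}-1$ has simple zeros at $\pm\sqrt n$ for $n\geq1$, and a double zero at $0$. An even tempered distribution fixed by $\gamma_1$ therefore has the form $\phi\mapsto\sum_{n\geq0}a_n\phi(\sqrt n)$. Testing on bumps of width comparable to $n^{-1/2}$ shows that $a_n$ grows polynomially, that is, $(a_n)\in\fs^*$. The same holds for $\gamma_2$ and $\hat\phi$. So the transpose of $\Psi$ is the addition map
\[
(\mS^*)^{\gamma_1}\oplus(\mS^*)^{\gamma_2}\longrightarrow\mS^* .
\]
By Lemma \ref{dimensions}, its kernel is spanned by the Poisson relation $(\mathcal Q,-\mathcal Q)$. It is also surjective. Indeed, given $\ell\in\mS^*$, there is a cocycle on the free group $\Gamma$ with $c_{\gamma_1}=0$ and $c_{\gamma_2}=\gamma_2\ell-\ell$. This is the coboundary of some $\ell_1$; then $\gamma_1$ fixes $\ell_1$ and $\gamma_2$ fixes $\ell-\ell_1$.

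Thus $\Psi$, as a map into the hyperplane of Theorem \ref{interpolation}, has bijective transpose, and in particular is injective. A continuous linear map of Fr\'echet spaces is surjective when its transpose is injective with weakly closed image \cite[Theorem 37.2]{Tr}. So $\Psi$ is bijective, and it is a homeomorphism by the open mapping theorem. \qed

\end{document}
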